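\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aobj}{\mathsf{A}}
\newcommand{\Eobj}{\mathsf{E}}

\title{A Simpler Hardness Proof for A/E-Design\\ under Partition Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-2em}

\begin{abstract}
In A/E-design under partition constraints, one picks a prescribed number of vectors from each of several groups in $\R^d$, so as to minimize the trace or the largest eigenvalue of $(\sum_{i\in S}v_iv_i^\top)^{-1}$, where $S$ indexes the picked vectors. Bansal and Xu \cite{BX26} proved that approximation within $2^{\mathrm{poly}(d)+(1-\varepsilon)B}$ is NP-hard, where $B$ is the bit length of the coordinates.

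We give a simpler proof, which also improves $1-\varepsilon$ to $2-\varepsilon$. It is a direct reduction from 3-SAT in which no vector has more than two nonzero coordinates, and its analysis rests on one two-term identity.
\end{abstract}

\section{Introduction}

An experimental design problem asks us to select, from candidate measurements $v_1,\ldots,v_N\in\R^d$, a feasible set $S\subseteq[N]$ that determines an unknown linear model as accurately as possible. The error covariance of least squares is proportional to the inverse of $M(S):=\sum_{i\in S}v_iv_i^\top$; see \cite{Puk06}. The A-design and E-design problems minimize, respectively,
\[
\Aobj(S):=\tr(M(S)^{-1})
\qquad\text{and}\qquad
\Eobj(S):=\lambda_{\max}(M(S)^{-1}),
\]
and D-design minimizes $\det(M(S)^{-1})^{1/d}$. A singular $M(S)$ has cost $\infty$.

\paragraph{Algorithms.}
If the only constraint is $|S|=d$, all three objectives can be approximated within $\mathrm{poly}(d)$; see \cite{NST22}. For D-design, guarantees that depend only on $d$ survive under partition constraints and even under general matroid constraints \cite{NS16,MNST20,BLPST22,BLPS22}. For A- and E-design under matroid constraints, Brown, Laddha and Singh \cite{BLS24} gave an approximation scheme in fixed dimension, and left the general case open.

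\paragraph{Hardness.}
Bansal and Xu \cite{BX26} settled this question by showing that, under partition constraints, even a factor $2^{\mathrm{poly}(d)+(1-\varepsilon)B}$ is NP-hard to achieve, where $B$ is the bit length of the coordinates. They write three-dimensional matching as a linear system, and use a dense special vector to place the residual of this system in one column of an inverse matrix. Their construction has three scales $1,R,R^2$, and a matching corresponds to exact cancellation at the largest one. The analysis inverts a $3\times3$ block matrix and evaluates its Frobenius norm. Earlier, Ye, Roy and Sundaram \cite{YRS18} used exact cover and a dense scaled vector to rule out constant factors for a related problem, sensor selection for Kalman filtering.

\subsection{Our result}
We prove the theorem of Bansal and Xu in the following slightly stronger form.

\begin{theorem}\label{thm:main}
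Assume $\mathsf{P}\neq\mathsf{NP}$, and fix $\varepsilon\in(0,1)$ and a polynomial $p$. For integer vectors in $\R^d$ whose coordinates have maximum bit length $B$, neither A-design nor E-design with partition constraints can be approximated in polynomial time within a factor
\[
2^{\,p(d)+(2-\varepsilon)B}.
\]
This holds even if there are $d$ parts, one vector is picked from each, and every vector has at most two nonzero coordinates.
\end{theorem}

As $1-\varepsilon<2-\varepsilon$, this contains \cite[Theorem 1.1]{BX26}.

We keep the outer framework of \cite{BX26}: use exactly $d$ vectors, measure the cost by the coefficients needed to express a unit vector, and let a scale $R$ with polynomially many bits create the gap. The reduction itself is different. It has the familiar variable and clause gadgets of a reduction from satisfiability \cite{Karp72}, and it needs no linear system, dense vector or third scale. Each clause is checked on its own, by looking at two of the picked vectors. The only external result used is the NP-completeness of 3-SAT \cite{Cook71,Karp72}.

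\section{Preliminaries}

An instance consists of vectors $v_1,\ldots,v_N\in\R^d$, a partition of $[N]$ into parts, and a positive quota for each part. A \emph{base} is a set $S\subseteq[N]$ that meets every quota exactly, and the goal is to find a base of minimum cost. We will use $d$ parts with quota one, and identify a base with its $d$ vectors. As noted in \cite{BX26}, hardness for bases of larger size then follows by adding parts made of zero vectors.

\paragraph{Costs and coefficients.}
Let $V$ be the $d\times d$ matrix whose columns are the vectors of a base $S$, so that $M(S)=VV^\top$. If these vectors are dependent, both costs are infinite. Otherwise, for each standard basis vector $e_j$, let
\[
c_j:=\|V^{-1}e_j\|_2^2=e_j^\top M(S)^{-1}e_j .
\]
Thus $c_j$ is the sum of the squared coefficients when $e_j$ is written as a combination of the vectors in $S$. The largest eigenvalue of a positive definite matrix is at least each diagonal entry and at most the trace, so
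\begin{equation}\label{eq:sandwich}
\max_j c_j\;\le\;\Eobj(S)\;\le\;\Aobj(S)\;=\;\sum_j c_j .
\end{equation}

\paragraph{3-SAT.}
A formula $\varphi$ has $n$ variables and $m$ clauses. A literal is a variable $x$ or its negation $\bar x$, and a clause is a nonempty set of at most three literals. It is NP-complete to decide whether some truth assignment makes at least one literal true in every clause.

\section{The Reduction and Hardness}

From a formula $\varphi$ and an integer $R\ge2$, we build an instance with the following properties, for both objectives.

\quad (i) Completeness: If $\varphi$ is satisfiable, some base has cost at most $2d$.

\quad (ii) Soundness: If $\varphi$ is unsatisfiable, every base has cost at least $R^2$.

The idea is to give a true literal $\ell$ the long vector $Re_\ell$, and a false one the short vector $e_\ell$. A clause $C$ picks one of its literals $\ell$ and contributes the vector $e_C+Re_\ell$. Now consider the identity
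\[
e_C=(e_C+Re_\ell)-Re_\ell .
\]
The last term takes one copy of a long vector, but $R$ copies of a short one.

\subsection{The Construction}
Let $d:=2n+m$. The standard basis of $\R^d$ has a vector $e_\ell$ for each literal $\ell$ and a vector $e_C$ for each clause $C$. There are $d$ parts, each with quota one.
\begin{enumerate}
\item (Long Part.) For each variable $x$, the part $\{Re_x,\ Re_{\bar x}\}$.
\item (Short Part.) For each variable $x$, the part $\{e_x,\ e_{\bar x}\}$.
\item (Clause Part.) For each clause $C$, the part $\{e_C+Re_\ell:\ \ell\in C\}$.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}[Completeness and soundness]\label{lem:gap}
If $\varphi$ is satisfiable, some base has $\Eobj(S)\le\Aobj(S)\le 2d$. If it is not, every base has $\Aobj(S)\ge\Eobj(S)\ge R^2$.
\end{lemma}

\begin{proof}
A base that contains both $Re_\ell$ and $e_\ell$ for some literal $\ell$ is dependent, and has infinite cost. In every other base, the long and short parts of each variable pick opposite literals. Such a base is therefore the same thing as a truth assignment together with a choice of one literal $\ell(C)\in C$ for each clause. Its vectors are
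\[
t_\ell:=\begin{cases}Re_\ell&\text{if $\ell$ is true,}\\ e_\ell&\text{if $\ell$ is false,}\end{cases}
\qquad\text{and}\qquad
g_C:=e_C+Re_{\ell(C)} .
\]
They span $\R^d$, since
\[
e_\ell=\begin{cases}t_\ell/R&\text{if $\ell$ is true,}\\ t_\ell&\text{if $\ell$ is false,}\end{cases}
\qquad\text{and}\qquad
e_C=\begin{cases}g_C-t_{\ell(C)}&\text{if $\ell(C)$ is true,}\\ g_C-R\,t_{\ell(C)}&\text{if $\ell(C)$ is false.}\end{cases}
\]
Reading off the coefficients, $c_\ell\le1$ for every literal, while $c_C=2$ if $\ell(C)$ is true and $c_C=1+R^2$ if it is false.

If $\varphi$ is satisfiable, take a satisfying assignment and choose every $\ell(C)$ true. Then all $c_j\le2$. If $\varphi$ is unsatisfiable, some $\ell(C)$ is always false, and then $c_C>R^2$. Both claims now follow from \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By enlarging $p$, we may assume that its coefficients are nonnegative integers. Fix an integer $K\ge1/\varepsilon$, and run the construction with
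\[
B:=K\,(p(d)+d+3),\qquad R:=2^{B-1}.
\]
All coordinates lie in $\{0,1,R\}$, so the maximum bit length is $B$,\footnote{Counting a sign bit changes $B$ by one, which can be absorbed into $p$.} and the instance is built in polynomial time. Since $\varepsilon B\ge p(d)+d+3$, the approximation factor satisfies
\[
2^{\,p(d)+(2-\varepsilon)B}\;\le\;2^{2B-d-3}\;=\;\frac{R^2}{2^{d+1}}\;<\;\frac{R^2}{2d}.
\]
By Lemma~\ref{lem:gap}, an algorithm with this guarantee, for either objective, returns a base of cost below $R^2$ if and only if $\varphi$ is satisfiable. In that case the long vectors of the base give a satisfying assignment, by the proof of the lemma. Checking this assignment decides 3-SAT in polynomial time, contradicting $\mathsf{P}\neq\mathsf{NP}$.
\end{proof}

The same gap rules out algorithms that only estimate the optimum value within this factor.

\section{Declaration of Generative AI Use}
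The construction, the proof and the text of this note were produced by an AI model.

\begin{thebibliography}{BLPST22}

\bibitem[BLPS22]{BLPS22}
A.~Brown, A.~Laddha, M.~Pittu, and M.~Singh.
Efficient determinant maximization for all matroids.
arXiv preprint, 2022.

\bibitem[BLPST22]{BLPST22}
A.~Brown, A.~Laddha, M.~Pittu, M.~Singh, and P.~Tetali.
Determinant maximization via matroid intersection algorithms.
In \emph{FOCS}, 2022.

\bibitem[BLS24]{BLS24}
A.~Brown, A.~Laddha, and M.~Singh.
Maximizing the minimum eigenvalue in constant dimension.
arXiv:2401.14317, 2024.

\bibitem[BX26]{BX26}
N.~Bansal and Y.~Xu.
Hardness of A/E-design under partition constraints.
arXiv:2608.05468, 2026.

\bibitem[Coo71]{Cook71}
S.~A. Cook.
The complexity of theorem-proving procedures.
In \emph{STOC}, 1971.

\bibitem[Kar72]{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

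\bibitem[MNST20]{MNST20}
V.~Madan, A.~Nikolov, M.~Singh, and U.~Tantipongpipat.
Maximizing determinants under matroid constraints.
In \emph{FOCS}, 2020.

\bibitem[NS16]{NS16}
A.~Nikolov and M.~Singh.
Maximizing determinants under partition constraints.
In \emph{STOC}, 2016.

\bibitem[NST22]{NST22}
A.~Nikolov, M.~Singh, and U.~Tantipongpipat.
Proportional volume sampling and approximation algorithms for A-optimal design.
\emph{Mathematics of Operations Research}, 47(2), 2022.

\bibitem[Puk06]{Puk06}
F.~Pukelsheim.
\emph{Optimal Design of Experiments}.
SIAM, 2006.

\bibitem[YRS18]{YRS18}
L.~Ye, S.~Roy, and S.~Sundaram.
On the complexity and approximability of optimal sensor selection for Kalman filtering.
In \emph{American Control Conference}, 2018. arXiv:1711.01920.

\end{thebibliography}
\end{document}
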